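\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title[Hurewicz images of $ko_{C_2}$ and the $K(1)$-local sphere]{The $RO(C_2)$-graded Hurewicz images of $ko_{C_2}$ and of the $K(1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, in every $RO(C_2)$-degree, the Hurewicz images of $ko_{C_2}$ and of the $C_2$-equivariant $K(1)$-local sphere. The first computation refines the theorem of Ma, Shi, Xu, Yang and Zhang on Atiyah's Real $K$-theory, and exhibits cyclic groups of arbitrarily large order. The second shows that in stems at least $4$ every $K(1)$-local class is spherical, apart from an obstruction coming from vector fields on spheres and one family of exceptions in stem $7$. We deduce the weights to which a generator of the image of $J$ lifts, modulo the cokernel of $J$.
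\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Adams and Quillen on the $J$-homomorphism \cite{Ada66,Qui71} accounts for the height-one part of the classical stable stems. In positive degrees the Hurewicz image of $ko$ is its torsion subgroup, and the unit of the $K(1)$-local sphere $S_{K(1)}$ is surjective on homotopy in degrees at least $2$. The subject of this paper is the $RO(C_2)$-graded form of these two statements.

Guo, Li, Lu, Ma, Wu, Xu, Yang and Zhang \cite{GLL} found that the $RO(C_2)$-graded Hurewicz images of Eilenberg--MacLane spectra are controlled by vector fields on spheres. A second proof for $H\underline{\F_2}$ is given in \cite{ABBW}. Ma, Shi, Xu, Yang and Zhang \cite{MSXYZ} computed the Hurewicz image of connective Real $K$-theory $k\R$. Its unit factors as
\[
S^{0,0}\longrightarrow ko_{C_2}\longrightarrow k\R ,
\]
and the effect of the second map is known from \cite{GHIR}. The Hurewicz image of $ko_{C_2}$ therefore determines that of $k\R$. This finer problem is left in \cite{MSXYZ} to future work. We solve it here, together with the corresponding problem for
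\[
L=F(EC_{2+},S_{K(1)}).
\]
Balderrama \cite{Bal21} identified $L$ with the localization of $S^{0,0}$ at $KU_{C_2}/2$, and computed its homotopy groups. The units of the $2$-completions of $K\R$, $KO_{C_2}$ and $KU_{C_2}$ all factor through $L$.

As in \cite{MSXYZ}, we work $2$-adically. The bidegree $(s,w)$ stands for $(s-w)+w\sigma$, with $\sigma$ the sign representation. It has \emph{stem} $s$, \emph{weight} $w$ and \emph{coweight} $c=s-w$. We write
\[
v=v_2(c+1)
\]
for the $2$-adic valuation of $c+1$. Define $\phi\colon\Z\to\Z$ by $\phi(s+8)=\phi(s)+4$ and by the values $0,1,2,2,3,3,3,3$ at $s=0,\dots,7$. By \cite{Ada62}, the sphere $S^{n-1}$ has $s$ independent vector fields exactly when $\phi(s)\le v_2(n)$.

\begin{theorem}[Theorem \ref{thm:ko}]\label{thm:A}
The Hurewicz image of $ko_{C_2}$ in bidegree $(s,w)$ is
\[
\begin{cases}
\Z_2\oplus\Z_2 & \text{if } s=c=0,\\
\Z_2 & \text{if } c=0\neq s, \text{ or if } s=0 \text{ and } c\neq 0 \text{ is even},\\
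\F_2\oplus\F_2 & \text{if } c\equiv i \bmod 4 \text{ and } s=8l+i, \text{ for } i\in\{1,2\},\ l\ge0,\\
\F_2 & \text{if } c\equiv i \bmod 4 \text{ and } s=8l+i\pm1, \text{ for } i\in\{1,2\},\ l\ge0,\\
\Z/2^{1+\min(\phi(s),v)} & \text{if } c\equiv3\bmod 4,\ c\le-5,\ s\ge0 \text{ and } (s,v)\ne(7,2),\\
\Z/4 & \text{if } c\equiv 3\bmod 8,\ c\le-5 \text{ and } s=7,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In the fifth and sixth lines, the ambient homotopy group is $\Z/2^{\phi(s)+1}$. The map to $k\R$ sees only whether its generator is hit. This happens for $\phi(s)\le v$, which is the Radon--Hurwitz range of \cite{GLL,MSXYZ}. Theorem \ref{thm:A} says that the image is nonzero in every stem beyond that range as well, and gives its order.

\begin{theorem}[Theorem \ref{thm:L}]\label{thm:B}
For $s\ge0$, the cokernel of $\pi^{C_2}_{s,w}S^{0,0}\to\pi^{C_2}_{s,w}L$ is as follows. If $c\equiv3\bmod4$, it is
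\[
\begin{cases}
\Z_2 & \text{if } c=-1,\\
\Z/2^{v-\phi(s)} & \text{if } c\ne-1 \text{ and } \phi(s)<v,\\
\F_2 & \text{if } s=7,\ c\equiv3\bmod 8 \text{ and } c\ne3,\\
0&\text{otherwise.}
\end{cases}
\]
If $c\not\equiv3\bmod4$, it vanishes outside the following table.
\[
\begin{array}{l|cccc}
 & s=0&s=1&s=2&s=3\\ \hline
c\equiv0\bmod4 & \F_2^2&\F_2&0&0\\
c\equiv1\bmod4,\ c\ne1 & \F_2&\F_2^2&\F_2&\F_2\\
c=1&\F_2&\F_2&0&0
\end{array}
\]
For $s<0$, the image is $\Z_2$ if $c=0$, and is zero if $c\neq0$.
\end{theorem}

Equivariant lifts of the $\mu$-family were constructed in \cite{MSXYZ}. For the generators of the image of $J$, we obtain a necessary and sufficient condition.

\begin{theorem}\label{thm:C}
Let $s>0$ with $s\equiv3\bmod4$. There is an element of $\pi^{C_2}_{s,w}S^{0,0}$ whose underlying class maps to a generator of $\pi_sS_{K(1)}$ if and only if one of the following holds:
\begin{enumerate}
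\item $c\equiv3\bmod4$, $c\neq-1$, $v\le\phi(s)$ and $(s,v)\ne(7,2)$;
\item $c\equiv1\bmod4$, $s\equiv3\bmod8$ and $s\ne3$;
\item $(s,w)$ is $(3,2)$ or $(7,4)$.
\end{enumerate}
\end{theorem}

Some parts of these statements are due to others. The coweight-zero part of Theorem \ref{thm:A} amounts to Landweber's theorem \cite{Lan69}; see also \cite{GI20}. Its third and fourth lines are generated by lifts of the $\mu$-family, as in \cite{MSXYZ}. In the degrees of actual representations, classes detected by $L$ arise from the equivariant $J$-homomorphism \cite{Cra80,Min83}. The closest nonequivariant work is the study of the $J$-homology of projective spaces by Mahowald and Davis \cite{Mah82,DM89}.

Most of our effort goes into the coweights $c\equiv3\bmod4$. The classes in the Radon--Hurwitz range are boundaries of James periodicity classes \cite{Bal23,ABBW}, so they come from trivializations of vector bundles. We extend this construction to nontrivial bundles in a metastable range. We then propagate the resulting classes using Landweber's elements. This second step is a variant of the maps between stunted projective spaces used in \cite{DM89}, and of the periodicity in a fixed coweight discussed in \cite{BC}.

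\subsection*{Future Directions}
Our methods are confined to height one, and the problem posed in \cite{MSXYZ} for $BP_\R\langle n\rangle$ with $n\geq2$ is not addressed here. Two questions remain at height one.
\begin{enumerate}
\item \textbf{Which of these classes are motivic?} One may ask for the analogue of Theorem \ref{thm:A} for the $\R$-motivic spectrum $kq$.
\item \textbf{Can the cokernel of $J$ be avoided?} In the range of Lemma \ref{lem:meta}, the lifts of Theorem \ref{thm:C} can be chosen with underlying class in the image of $J$. We do not prove this in general.
\end{enumerate}

\subsection*{Organization}
Section \ref{sec:prelim} describes the target groups and defines an $e$-invariant. Section \ref{sec:ko} constructs the spherical classes and proves Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:L}.

\section{Preliminaries}\label{sec:prelim}

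The spectra $ko$, $KO$ and $ko_{C_2}$ are $2$-complete. Homotopy groups of spheres and of projective spectra are tensored with $\Z_2$. Smash products and geometric fixed points are not completed again. We write $S=S^{0,0}$, and $\pi_s$ for the classical stable stems. A class is \emph{spherical} if it lies in the image of $\pi_\star^{C_2}S$.

Following \cite{Bal21}, we index by stem and coweight:
\[
\pi_{s|c}X=\pi^{C_2}_{s,s-c}X .
\]
The Euler class of $\sigma$ is $\rho\in\pi_{-1|0}S$. A class in $\pi_s$, given the trivial action, lies in $\pi_{s|s}S$. The complex, quaternionic and octonionic Hopf maps have equivariant forms
\[
\hat\eta\in\pi_{1|0}S,\qquad \hat\nu\in\pi_{3|1}S,\qquad\hat\sigma\in\pi_{7|3}S .
\]
We write $\Phi$ for geometric fixed points, which on homotopy groups is the inversion of $\rho$. We have $\Phi\hat\nu=\eta$, and we choose the sign of $\hat\eta$ so that $\Phi\hat\eta=2$.

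Let $X^e$ be the underlying spectrum of $X$, and put $X_h=EC_{2+}\wedge X$. There are long exact sequences
\begin{gather}
\pi_sX^e\xrightarrow{\tr}\pi_{s|c}X\xrightarrow{\rho}\pi_{s-1|c}X\xrightarrow{\res}\pi_{s-1}X^e\xrightarrow{\tr}\pi_{s-1|c-1}X,\label{eq:R}\\
\pi_{s+1|c+1}X\xrightarrow{\Phi}\pi_{c+1}\Phi X\to\pi_{s|c}X_h\to\pi_{s|c}X\xrightarrow{\Phi}\pi_c\Phi X.\label{eq:I}
\end{gather}
In all our examples $C_2$ acts trivially on $X^e$. Hence $\res\circ\tr=1+(-1)^w$ in weight $w$, and
\[
\pi_{s|c}X_h=\pi_c(X^e\wedge P_{c-s}),
\]
where $P_n=\RP_n^\infty$ is the stunted projective spectrum. This group vanishes for $s<0$ if $X^e$ is connective. For $X_h$, the transfer is induced by the bottom cell $S^n\to P_n$, and restriction is induced by a map $P_n\to S^n$.

For the sphere, \eqref{eq:I} gives
\begin{equation}\label{eq:split}
\pi_{s|c}S=\pi_{s|c}S_h\quad(c\le-2),\qquad \pi_{s|c}S=\pi_{s|c}S_h\oplus\rho^{c-s}\pi_c\quad(s\le c).
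\end{equation}
It also shows that $\Phi$ is injective in negative stems, and that $\pi_{s|c}S$ is finite unless $c=0$, or $s=0$ and $c$ is even.

Let $K=F(EC_{2+},KO)$, which is the $2$-completion of $KO_{C_2}$ by the Atiyah--Segal theorem. The Bott class $b\in\pi_{8|8}K$ is a unit. So is the Thom class $\tau^4\in\pi_{0|4}K$ given by a spin structure on $4\sigma$. By \cite{Bou79} there is a fiber sequence
\[
\Sigma^{-1}K\xrightarrow{\ \delta\ }L\longrightarrow K\xrightarrow{\psi^3-1}K .
\]
The groups in the next two propositions are known \cite{Bal21,GHIR}. We derive them in the form that we need.

\begin{prop}\label{prop:K}
\begin{enumerate}
\item The groups $\pi_{s|c}K$ are as follows.
\[
\begin{array}{c|cccccccc}
s\bmod 8&0&1&2&3&4&5&6&7\\ \hline
c\equiv0\bmod4&\Z_2^2&\Z_2&\Z_2&\Z_2&\Z_2^2&\Z_2&\Z_2&\Z_2\\
c\equiv1\bmod4&\F_2&\F_2^2&\F_2&0&0&0&0&0\\
c\equiv2\bmod4&\Z_2&\F_2&\F_2^2&\F_2&\Z_2&0&0&0\\
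c\equiv3\bmod4&0&0&0&0&0&0&0&0
\end{array}
\]
The torsion groups are $\F_2\{\rho x\}$, $(RO(C_2)/2)\{x\}$ and $\F_2\{\hat\eta x\}$, for $x=\eta^ib^l\tau^{4k}$ and $i=1,2$.
\item On $\pi_{s|4k}K$, restriction is surjective. The kernel of $\Phi$ is the image of the transfer, and is zero unless $4\mid s$.
\item The group $\pi_c\Phi K$ is zero unless $4\mid c$. We have $\pi_{4k}\Phi K=\Q_2$, normalized by $\Phi(\tau^{4k})=1$. The operation $\psi^3$ acts on it by $9^k$, and
\[
\Phi(\pi_{s+1|4k}K)=2^{\phi(s)+1}\Z_2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it suffices to treat the weights $-1,0,1,2$. In weight $0$ we have $\pi_*KO\otimes RO(C_2)$. There the transfer is split injective and restriction is split surjective. Since $\rho\hat\eta=1-\sigma$ in $RO(C_2)$, sequence \eqref{eq:R} shows that weights $-1$ and $1$ are free over $\pi_*KO$ on $\rho$ and $\hat\eta$. Since $\res\hat\eta=\eta$, weight $2$ is the homotopy of the fiber of $\eta\colon KO\to\Sigma^{-1}KO$. This fiber is $\Sigma^{-2}KU$.

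Restriction is onto in coweight $4k$ because coweight $4k-1$ vanishes. Put $M_s=\pi_{s|4k}K/\im(\tr)$. It has rank one, and it is torsion-free because $\rho$ embeds it in $\pi_{s-1|4k}K$. The cokernel of $\rho\colon M_{s+1}\to M_s$ is
\[
\pi_sKO/\im(\res\circ\tr)=\pi_sKO/2,
\]
which has order $2^{\phi(s)-\phi(s-1)}$. So these maps are injective, with colimit $\Q_2$. As $M_0=\Z_2\{\tau^{4k}\}$ and $\phi(-1)=-1$, this gives the kernel and image of $\Phi$. In the other coweights the colimit vanishes by (1). Finally, the ring map $\pi_*KO\to\pi_*\Phi K$ sends $b$ to a unit. It is therefore a rational isomorphism, and this determines $\psi^3$.
\end{proof}

By \cite[Remark 10.17 and Proposition 10.18]{GHIR}, the underlying spectrum of $ko_{C_2}$ is $ko$ with trivial action, and $\Phi ko_{C_2}\to ko^{tC_2}$ is the connective cover. By \cite{DM84}, $\pi_*ko^{tC_2}$ is $\Z_2$ in degrees divisible by $4$, and is zero otherwise. The Thom class $\tau^4$ is already a unit for $F(EC_{2+},ko)$. Hence, for $k\ge0$, the natural map $ko_{C_2}\to K$ induces the inclusion $\Z_2\subset\Q_2$ on $\pi_{4k}\Phi$.

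\begin{prop}\label{prop:ko}
\begin{enumerate}
\item If $c\not\equiv3\bmod4$, then $\pi_{s|c}(ko_{C_2})_h$ and $\pi_{s|c}ko_{C_2}$ inject into $\pi_{s|c}K$. If $c\equiv1,2\bmod4$, they equal $\pi_{s|c}K$ for $s\ge0$, and vanish for $s<0$.
\item If $c\equiv3\bmod4$, then $\pi_{s|c}K_h=\Q_2/2^{\phi(s)+1}\Z_2$. The group $\pi_{s|c}ko_{C_2}$ vanishes if $c\ge-1$ or $s<0$. Otherwise
\[
\pi_{s|c}ko_{C_2}=\pi_{s|c}(ko_{C_2})_h=\Z_2/2^{\phi(s)+1}\Z_2\subset\pi_{s|c}K_h .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:I}, the group $\pi_{s|c}K_h$ is $\ker\Phi$ for $c\equiv0$, is $\pi_{s|c}K$ for $c\equiv1,2$, and is $\Q_2/2^{\phi(s)+1}\Z_2$ for $c\equiv3\bmod4$. In particular $\pi_{-1|c}K_h$ is $\Q_2/\Z_2$ for $c\equiv3\bmod4$, and is zero otherwise.

Let $Q$ be the cofiber of $(ko_{C_2})_h\to K_h$. Then $\pi_{-1|c}Q=\pi_{-1|c}K_h$. Since $\pi_iQ^e=0$ for $i\ge-1$, the map $\rho^{s+1}\colon\pi_{s|c}Q\to\pi_{-1|c}Q$ is an isomorphism for $s\ge0$. So $\pi_{s|c}K_h\to\pi_{s|c}Q$ is identified with
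\[
\rho^{s+1}\colon\pi_{s|c}K_h\to\pi_{-1|c}K_h .
\]
This map is always onto, so its kernel is $\pi_{s|c}(ko_{C_2})_h$. Both statements now follow by comparing the sequences \eqref{eq:I} for $ko_{C_2}$ and $K$.
\end{proof}

\begin{construction}\label{con:e}
Let $c=4k-1$ with $k\ne0$. By Proposition \ref{prop:K}(3), $\pi_i\Phi L=0$ for $i\ne0,-1$. We may therefore define
\[
e\colon\pi_{s|c}L\cong\pi_{s|c}L_h\longrightarrow\pi_{s|c}K_h=\Q_2/2^{\phi(s)+1}\Z_2 .
\]
We also write $e$ for the induced maps on $\pi_{s|c}S$ and $\pi_{s|c}S_h$. On the latter group it is the $KO$-Hurewicz map of $P_{c-s}$. For $y\in\pi_{t|0}S$ we have
\begin{equation}\label{eq:linear}
e(yx)=\Phi(y)\,e(x).
\end{equation}
In particular, $e(\rho x)$ is the reduction of $e(x)$. We call $x$ \emph{full} if $e(x)$ generates $e(\pi_{s|c}L)$.
\end{construction}

\begin{lemma}\label{lem:e}
Let $c=4k-1$ with $k\neq0$.
\begin{enumerate}
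\item The group $e(\pi_{s|c}L)$ is cyclic of order $2^{v+1}$, generated by $2^{\phi(s)-v}$.
\item The kernel of $e$ on $\pi_{s|c}L$ consists of transfers, and is zero unless $s\equiv3\bmod4$.
\item In stem $0$ we have $e(\tr1)=1\in\Q_2/2\Z_2$.
\item For positive $s\equiv3\bmod4$, a class $x\in\pi_{s|c}L$ is full if and only if $\res x$ generates $\pi_sS_{K(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $e$ is the kernel of $\psi^3-1=9^k-1$, and $v_2(9^k-1)=v+1$. The kernel of $e$ is $\delta(\pi_{s+1|4k}K_h)$, so (2) follows from Proposition \ref{prop:K}(2). By \eqref{eq:R} for $K_h$, the class $\tr1$ generates the kernel of $\Q_2/2\Z_2\to\Q_2/\Z_2$. This is (3).

In (4), restriction maps onto the cyclic group $\pi_sS_{K(1)}=\delta(\pi_{s+1}KO)$, by Proposition \ref{prop:K}(2). Its kernel is $\rho\,\pi_{s+1|c}L$. Since $\phi(s+1)=\phi(s)+1$, part (1) shows that $e$ sends this kernel into $2e(\pi_{s|c}L)$. So the surjection $\pi_{s|c}L\to e(\pi_{s|c}L)/2=\F_2$ factors through restriction.
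\end{proof}

We shall use the following classical results.
\begin{itemize}
\item[(F1)] The group $\widetilde{KO}(\RP^s)$ is cyclic of order $2^{\phi(s)}$, generated by $1-\lambda$, where $\lambda$ is the tautological line bundle. If $r\not\equiv3\bmod4$, then $\widetilde{KO}(\RP^s/\RP^r)$ injects into it \cite[Theorem 7.4]{Ada62}.
\item[(F2)] For positive $s\equiv3\bmod4$, the image of $J\colon\pi_sSO\to\pi_s$ is cyclic of order at least $8$, and maps isomorphically to $\pi_sS_{K(1)}$ \cite{Ada66,Qui71,Bou79}. We fix a generator $j_s$. In particular, all transfers in $\pi_{s|c}L$ are spherical for such $s$.
\item[(F3)] We have $\pi_4=\pi_5=0$, $\pi_6=\F_2\{\nu^2\}$ and $\eta^3=4\nu$. The groups $\pi_3,\pi_7,\pi_{11}$ equal $\im J$, and $\pi_{15}=\im J\oplus\F_2$ \cite{Tod62}.
\item[(F4)] For each $l\ge1$ there is a class $y_l\in\pi_{8l-1|0}S$ such that $\Phi y_l=2^{4l}$ and $\res y_l$ is the element of order two in $\im J$.
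\end{itemize}
Statement (F4) is Mahowald and Ravenel's computation of the root invariant of $2^{4l}$ \cite{MR93}, in the equivariant formulation of Bruner and Greenlees \cite{BG95}. See also \cite{GI20,BHZ}, and see \cite{DM89} for the position of $\im J$ in the Adams spectral sequence.

We also need the standard relations
\begin{equation}\label{eq:jj}
2j_p^2=0,\qquad j_pj_q=0\quad(p\ne q).
\end{equation}
The first is graded commutativity. For the second, suppose $q<p$. Then $j_q$ is represented by a map $\alpha\colon S^{p+q}\to S^p$, and $J(\theta)j_q=\pm J(\theta\circ\alpha)$. This vanishes because $\pi_{p+q}SO=0$.

\section{The Hurewicz image of \texorpdfstring{$ko_{C_2}$}{koC2}}\label{sec:ko}

Here is Theorem \ref{thm:A} with the subgroups identified.

\begin{theorem}\label{thm:ko}
The spherical classes in $\pi_{s|c}ko_{C_2}$ form the following subgroup.
\begin{enumerate}
\item For $c=0$: the group $\Z_2\{\rho^{-s}\}$ if $s<0$, the kernel of restriction if $s>0$ and $4\mid s$, and the whole group for all other $s$.
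\item For $s=0$ and $c\ne0$ even: the group $\Z_2\{\tr1\}$.
\item For $c\equiv1,2\bmod4$, outside case (2): the torsion subgroup.
\item For $c\equiv3\bmod4$, $c\le-5$ and $s\ge0$: the subgroup of $\Z/2^{\phi(s)+1}$ generated by $2^{\max(0,\phi(s)-v)}$ if $(s,v)\ne(7,2)$, and by $4$ if $(s,v)=(7,2)$.
\end{enumerate}
In all other degrees it is zero.
\end{theorem}

We begin with the classes that are visible in $K$.

\begin{lemma}\label{lem:torsion}
Every torsion class in $\pi_{s|c}K$ with $s\ge0$ is spherical.
\end{lemma}

\begin{proof}
Let $4\mid n$. The bottom three cells of $P_n$ form $\Sigma^n\RP^2_+$, so $\pi_{1|n+1}S_h=\pi_{n+1}P_n=\F_2^2$. The class $\eta$ on the bottom cell of $P_{n-1}$ is null, because $Sq^2$ is nonzero on $H^{n-1}(P_{n-1};\F_2)$. By \eqref{eq:R} there is a class
\[
g\in\pi_{1|n+1}S_h\qquad\text{with}\qquad \res g=\eta,\quad 2g=0 .
\]
Its image generates $\pi_{1|n+1}K$ over $RO(C_2)$, since its restriction is nonzero.

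Extend $g$ to a map $\Sigma^{n+1}S^0/2\to P_n$. For $l\geq0$, the Adams self map \cite{Ada66} gives a class in $\pi_{8l}(S^0/2)$ whose $KO$-Hurewicz image is $b^l$ times the bottom cell. Composing the two shows that $b^lg$ is spherical. Now multiply by $\eta$, $\rho$, $\hat\eta$ and the Burnside ring, which maps onto $RO(C_2)$. By Proposition \ref{prop:K}(1), this produces all the torsion in nonnegative stems.
\end{proof}

\begin{lemma}\label{lem:K}
For $s\ge0$, every class in $\pi_{s|c}K$ fixed by $\psi^3$ is spherical. The fixed subgroup is given by the descriptions (1)--(3) of Theorem \ref{thm:ko}, and is zero in all other degrees.
\end{lemma}

\begin{proof}
Spherical classes are fixed. By Lemma \ref{lem:torsion}, only the torsion-free groups remain.

If $c\equiv2\bmod4$ and $4\mid s$, then the transfer is a rational isomorphism, so $\psi^3$ acts by $3^{s/2}$. For $s=0$ the transfer is onto, since $\pi_{-1|c}K=0$. If $4\mid c$ and $c\ne0$, then a fixed class is killed by $\Phi$, so it is a transfer. A nonzero transfer is fixed only when $s=0$.

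Let $c=0$. The Burnside ring accounts for $s=0$. For $s>0$ and $4\nmid s$, Proposition \ref{prop:K} shows that we need an element of $\pi_{s|0}S$ on which $\Phi$ takes the value $2^{\phi(s-1)+1}$. In stems $1,2,3$ we use the powers of $\hat\eta$. In stems $8l-3,8l-2,8l-1$ we use $\rho^2y_l,\rho y_l,y_l$. Since $\res y_l$ is divisible by $2$, we have $\res(\hat\eta y_l)=0$, and so $\hat\eta y_l=\rho y$ for some $y$. In stems $8l+1,8l+2,8l+3$ we use $y,\hat\eta y,\hat\eta^2y$.

Finally, suppose that $c=0$, $s>0$ and $4\mid s$. A fixed class restricts to zero. The kernel of restriction is $\rho\,\pi_{s+1|0}K\cong\Z_2$, which is spherical by the previous paragraph.
\end{proof}

For the next three lemmas, let $c=4k-1$ with $k\neq0$. Let $r$ be the largest integer with $\phi(r)=v$ and $r\not\equiv3\bmod4$. Thus
\[
r=2,6,8,9,10,14,\dots\qquad\text{for}\qquad v=2,3,4,5,6,7,\dots .
\]

\begin{lemma}\label{lem:meta}
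For $r\le s\le2r-1$, there is a full class $x\in\pi_{s|c}S_h$ with $\res x\in\im J$.
\end{lemma}

\begin{proof}
Put $m=\phi(s)-v$. Since $\phi(2r-1)\le r\le2\phi(r)$, we have $0\le m\le v$.

Let $T^i$ be the Thom spectrum of $\xi=4k(1-\lambda)$ over $\RP^i$. It has one cell in each dimension $0,\dots,i$. The cofiber $S/\rho^{i+1}\simeq S_h/\rho^{i+1}$ is dual to $S((i+1)\sigma)_+$. Its boundary map therefore takes the form
\[
\partial_i\colon[T^i,S^0]=\pi_{0|4k}(S_h/\rho^{i+1})\longrightarrow\pi_{i|c}S_h .
\]
Comparing the cofibers of the various powers of $\rho$ gives three properties, each up to sign:
\begin{itemize}
\item[(a)] $\partial_0(1)=\tr1$;
\item[(b)] $\rho^{i-i'}\partial_if=\partial_{i'}(f|_{T^{i'}})$ for $i'\le i$;
\item[(c)] $\res\partial_if$ is the composite of $f$ with the attaching map of the top cell of $T^{i+1}$.
\end{itemize}
We construct a suitable $f\colon T^s\to S^0$ and take $x=\partial_sf$.

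Put $Y^i=\RP^i/\RP^r$. By (F1), $\xi$ is trivial over $\RP^r$. So over $\RP^{s+1}$ it is pulled back from a class $\tilde\xi\in\widetilde{KO}(Y^{s+1})$. Also $2^m\xi$ is trivial over $\RP^s$. The injectivity in (F1) shows that $2^m\tilde\xi$ is trivial over $Y^s$. Hence
\[
2^m\tilde\xi=q^*\theta
\]
for some $\theta\in\widetilde{KO}(S^{s+1})=\pi_sSO$, where $q\colon Y^{s+1}\to S^{s+1}$ is the collapse map.

The complex $Y^{s+1}$ is $r$-connected, of dimension at most $2r$. So $Y^{s+1}\simeq\Sigma Z$, where $Z$ has dimension $s$ and is itself a suspension. By Hopf's theorem, $q=\Sigma q'$ for a map $q'\colon Z\to S^s$. The Thom spectrum $\Th(\tilde\xi)$ is the cofiber of the stable map $J(\tilde\xi)\colon Z\to S^0$ determined by the clutching function. Here $J$ is additive, because $Z$ is a suspension. Therefore $2^mJ(\tilde\xi)=J(\theta)\circ q'$, and we obtain a map of cofibers
\[
F\colon\Th(\tilde\xi)\longrightarrow S^0\cup_{J(\theta)}e^{s+1}
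\]
of degree $2^m$ on the bottom cell. By cellular approximation, $F$ carries $\Th(\tilde\xi|_{Y^s})$ into $S^0$. Let $f$ be the composite
\[
T^s\longrightarrow\Th(\tilde\xi|_{Y^s})\longrightarrow S^0 .
\]

The composite of $f$ with the inclusion $S^0\to S^0\cup_{J(\theta)}e^{s+1}$ extends over $T^{s+1}$. By (c), $\res x$ is a multiple of $J(\theta)$.

Since $\RP^r$ maps to the base point of $Y^s$, we have $f|_{T^r}=2^mu$, where $u$ has degree $\pm1$ on the bottom cell. By (a), (b) and Lemma \ref{lem:e}(3), $e(\partial_ru)$ is represented by a $2$-adic unit. By (b) again, $e(x)$ is congruent to $2^m$ times a unit modulo $2^{v+1}$. As $m\le v$, the valuation of $e(x)$ is exactly $m$. So $x$ is full.
\end{proof}

\begin{lemma}\label{lem:period}
Let $x\in\pi_{s|c}S_h$ be full, where $s>0$ and $s\equiv3\bmod4$. Suppose that $\res x$ is the sum of an element of $\im J$ and an element killed by $2$. Then $\pi_{s+8l|c}S_h$ contains a full class for every $l\ge1$.
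\end{lemma}

\begin{proof}
The class $\res y_l$ is an even multiple of $j_{8l-1}$. So $\res(y_lx)=0$ by \eqref{eq:jj}, and $y_lx=\rho x'$ for some $x'\in\pi_{s+8l|c}S_h$. We have $\phi(s+8l-1)=\phi(s+8l)=\phi(s)+4l$. Thus \eqref{eq:linear} gives $e(x')=2^{4l}e(x)$, and $x'$ is full.
\end{proof}

When $v=2$, the range of Lemma \ref{lem:meta} contains no stem congruent to $7$ modulo $8$. This case needs a separate argument.

\begin{lemma}\label{lem:v2}
If $c\equiv3\bmod8$, then $\pi_{s|c}S_h$ contains a full class for $s=4,5,6,8,15$.
\end{lemma}

\begin{proof}
Let $x_3$ be a full class in stem $3$, given by Lemma \ref{lem:meta}. Since $\pi_4=\pi_5=0$, we can write $\hat\eta x_3=\rho^2x_6$. Then $e(x_6)$ has valuation $1$, so $x_6$, $\rho x_6$ and $\rho^2x_6$ are full. Since $\eta\pi_6=0$, we can write $\hat\eta x_6=\rho x_8$. Then $e(x_8)$ has valuation $2$, so $x_8$ is full.

We next show that $8x_6=0$. The group $\pi_{2|c}S_h=\pi_cP_{c-2}$ has order at most $8$, by the Atiyah--Hirzebruch spectral sequence. So $8x_3$ is a transfer, and $8\hat\eta x_3\in\tr(\eta\pi_3)=0$. Thus $\rho^2$ kills $8x_6$. Since $\pi_5=0$, this implies $8x_6\in\tr(\pi_6)$. By Lemma \ref{lem:e}(4), $\res x_3$ is an odd multiple of $\nu$. Hence $\nu^2$ is the restriction of $\hat\nu x_3\in\pi_{6|c+1}S_h$. By \eqref{eq:R}, $\tr(\nu^2)=0$ in coweight $c$. So $8x_6=0$.

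Extend $x_6$ to a map $\bar x\colon\Sigma^cS^0/8\to P_{c-6}$. Let $A\in\pi_8(S^0/8)$ project to $2j_7$ on the top cell, and put
\[
x_{14}=\bar x\circ A\in\pi_{c+8}P_{c-6}=\pi_{14|c+8}S_h .
\]
The operation $\psi^3-1=80$ vanishes on $KO_8(S^0/8)=\Z/8\{b\}$. So $\pi_8(S_{K(1)}/8)$ maps onto this group. The source is generated by $A$ and the image of $\pi_8S_{K(1)}$, and the latter maps to zero. Hence $A$ maps to a generator. The $KO$-Hurewicz image of $x_{14}$ is therefore a unit multiple of $b\cdot e(x_6)$. It has order $8$, so $x_{14}$ is full.

The composite of $\bar x$ with $P_{c-6}\to S^{c-6}$ is an extension of $\res x_6\in\{0,\nu^2\}$ over the Moore spectrum. So it has the form $\epsilon\nu\bar\nu+\gamma p$. Here $\epsilon\in\{0,1\}$, the map $\bar\nu$ extends $\nu$, the class $\gamma$ lies in $\pi_7$, and $p$ is the projection to the top cell. By (F3) and \eqref{eq:jj},
\[
\res x_{14}\in\nu\pi_{11}+2j_7\pi_7=0 .
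\]
Thus $x_{14}=\rho x_{15}$, and $x_{15}$ is full because $\phi(15)=\phi(14)$. Its coweight $c+8$ is an arbitrary integer congruent to $3$ modulo $8$.
\end{proof}

The next lemma shows that stem $7$ cannot be added to this list.

\begin{lemma}\label{lem:hopf}
Let $d\in\{2,4\}$, $s=2d-1$ and $c\equiv d-1\bmod2d$. Then $\res\colon\pi_{s|c}S\to\pi_s$ is onto if and only if $c=d-1$.
\end{lemma}

\begin{proof}
For $c=d-1$, use $\hat\nu$ or $\hat\sigma$. Otherwise $c\le-3$ or $c\ge s+1$, so $\pi_{s|c-1}S_h$ injects into $\pi_{s|c-1}S$ by \eqref{eq:split}.

Suppose that the Hopf map $h\in\pi_s$ is a restriction from coweight $c$. Then $\tr h=0$ in $\pi_{s|c-1}S_h=\pi_{c-1}P_{c-2d}$. So the inclusion of the bottom cell extends to a map
\[
f\colon S^{c-2d}\cup_he^c\longrightarrow P_{c-2d}.
\]
Since $Sq^{2d}$ detects $h$, the map $f^*$ is nonzero on the generator $t^c$ of $H^c(P_{c-2d};\F_2)$. But $c-d\equiv-1\bmod2d$, so $t^c=Sq^dt^{c-d}$. The source of $f$ has no cohomology in degree $c-d$, which is a contradiction.
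\end{proof}

\begin{prop}\label{prop:main}
Let $c\equiv3\bmod4$, $c\ne-1$ and $s\ge0$. If $(s,v)=(7,2)$ and $c\ne3$, then $e(\pi_{s|c}S)$ is generated by $4$. In all other cases it is generated by $2^{\max(0,\phi(s)-v)}$.
\end{prop}

\begin{proof}
We distinguish three cases.

\smallskip\noindent\textbf{The case $\phi(s)<v$.}
Here $s<r$. Let $x_r$ be a full class in stem $r$. Then $e(\rho^{r-s}x_r)$ is represented by a unit. It remains to show that $e(x)$ is represented by an element of $\Z_2$ for every $x\in\pi_{s|c}S$. Equivalently, $e(\rho^{s+1}x)$ must vanish in $\Q_2/\Z_2$.

If $c<0$, then $\pi_{-1|c}S=0$. If $c>0$, then $\rho^{s+1}x=\rho^{c+1}\alpha$ for some $\alpha\in\pi_c$. By Lemma \ref{lem:e}(1), $e(\alpha)$ is a multiple of $2^{\phi(c)-v}$. This suffices, because $\phi(4k-1)\ge v_2(4k)$ for $k\ge1$.

\smallskip\noindent\textbf{The case $\phi(s)\ge v$ and $(s,v)\ne(7,2)$.}
We must find a full class. Suppose first that $s\equiv3\bmod4$, so that $s\ge r$. If $v\ge3$, then $r=6$ or $r\ge8$. In either case, the interval $[r,2r-1]$ contains the least integer $\ge r$ that is congruent to $s$ modulo $8$. Lemmas \ref{lem:meta} and \ref{lem:period} then apply. If $v=2$, we apply Lemma \ref{lem:period} to the full classes in stems $3$ and $15$. Its hypothesis holds by (F3).

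Now let $s\not\equiv3\bmod4$, and leave aside the stems covered by Lemma \ref{lem:v2}. If $s\equiv2,4,5,6\bmod8$, let $s'$ be the next integer congruent to $3$ modulo $4$. Then $\phi(s')=\phi(s)$, so $\rho^{s'-s}$ carries a full class in stem $s'$ to one in stem $s$. If $s\equiv0,1\bmod8$, then either $s=r$, or $\phi(s-1)=\phi(s)-1\ge v$. In the first situation we use Lemma \ref{lem:meta}. In the second we multiply a full class in stem $s-1$ by $\hat\eta$.

\smallskip\noindent\textbf{The case $(s,v)=(7,2)$.}
The group $e(\pi_{7|c}L)$ is generated by $2$. By Lemmas \ref{lem:e}(4) and \ref{lem:hopf}, $\pi_{7|c}S$ contains a full class exactly when $c=3$. For every $c$, the class $x_8$ of Lemma \ref{lem:v2} gives an element $e(\rho x_8)$ of valuation $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ko}]
For $s<0$, the group $\pi_{s|c}ko_{C_2}$ is torsion-free by Proposition \ref{prop:ko}. The group $\pi_{s|c}S$ is finite unless $c=0$. For $c=0$ it is generated by $\rho^{-s}$, whose image is nonzero because $\Phi\rho=1$.

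Let $s\ge0$. If $c\not\equiv3\bmod4$, combine Proposition \ref{prop:ko}(1) with Lemma \ref{lem:K}. If $c\equiv3\bmod4$, the target vanishes unless $c\le-5$. In that range, \eqref{eq:split} and Proposition \ref{prop:ko}(2) identify the Hurewicz map with $e$. Proposition \ref{prop:main} completes the proof.
\end{proof}

\section{The Hurewicz image of the \texorpdfstring{$K(1)$}{K(1)}-local sphere}\label{sec:L}

\begin{theorem}\label{thm:L}
For $s<0$, the spherical classes in $\pi_{s|c}L$ form the group $\Z_2\{\rho^{-s}\}$ if $c=0$, and are zero if $c\ne0$. For $s\ge0$ they form the following subgroup.
\begin{enumerate}
\item For $c=-1$: the torsion subgroup.
\item For $c\equiv3\bmod4$ and $c\ne-1$: the preimage under $e$ of the group in Proposition \ref{prop:main}.
\item For $c\equiv0,1\bmod4$ and $s\le2$: the subgroup generated by an injective image of $\pi_{s|c}S_h$, together with $\hat\eta^s$ if $c=0$, and with $\rho^{3-s}\hat\nu$ if $c=1$.
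\item For $c\equiv1\bmod4$, $c\ne1$ and $s=3$: the subgroup of index two in $\pi_{3|c}L=\Z/8$.
\item In all other degrees: the whole group.
\end{enumerate}
The cokernels are those listed in Theorem \ref{thm:B}.
\end{theorem}

Put
\[
D_{s|c}=\delta(\pi_{s+1|c+1}K)=\ker(\pi_{s|c}L\to\pi_{s|c}K).
\]
For $s\ge0$, Lemma \ref{lem:K} shows that the cokernel of the Hurewicz map is the quotient of $D_{s|c}$ by its spherical classes. Lemma \ref{lem:torsion} shows that $\psi^3$ acts trivially on the torsion groups of $K$ in nonnegative stems. So $\delta$ is injective on those groups.

\begin{lemma}\label{lem:high}
Let $c\not\equiv3\bmod4$ and $s\ge3$. Then $D_{s|c}$ is spherical, except in case (4) of Theorem \ref{thm:L}. In that case the spherical classes have index two.
\end{lemma}

\begin{proof}
A nonzero torsion class in $\pi_{s+1|c+1}K$ has the form $b^lx$, where $l\ge1$ and $x$ is a torsion class in a stem between $0$ and $3$. The class $x$ is spherical by Lemma \ref{lem:torsion}, and $\delta(b^l)$ is spherical by (F2). Hence so is $\delta(b^lx)=\delta(b^l)x$.

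By Proposition \ref{prop:K}(1), it remains to treat $c\equiv1$ and $s\equiv3\bmod4$. Here $\pi_{s|c}L=D_{s|c}$. It is generated by $\delta z$, where $z$ generates $\pi_{s+1|c+1}K=\Z_2$. If $s\equiv7\bmod8$, then $\pi_{s|c+1}K=0$. So $z$ and $\delta z$ are transfers, and (F2) applies.

Let $s=8l+3$. Sequence \eqref{eq:R} and Proposition \ref{prop:K}(1) give three facts:
\begin{itemize}
\item $\rho z$ is the nonzero class $b^l\hat\eta\eta g$, for a class $g$ as in the proof of Lemma \ref{lem:torsion};
\item $2z$ is a transfer;
\item $\res z$ generates $\pi_{s+1}KO$, because $\pi_{s+1|c}K=0$.
\end{itemize}
By the last of these,
\begin{equation}\label{eq:resiso}
\res\colon\pi_{8l+3|c}L\xrightarrow{\ \cong\ }\pi_{8l+3}S_{K(1)}=\Z/8 .
\end{equation}
For $l=0$, the class $2\delta z$ is a transfer and so is spherical. By Lemma \ref{lem:hopf}, $\delta z$ is spherical exactly when $c=1$.

For $l\ge1$, the class $\rho\,\delta z$ is the image of $j_{8l-1}\hat\eta\eta g$. This element restricts to $j_{8l-1}\eta^3=4\nu j_{8l-1}$, which is zero by \eqref{eq:jj}. So it equals $\rho x$ for some $x\in\pi_{s|c}S$. The image of $x$ differs from $\delta z$ by a transfer. Hence $\delta z$ is spherical.
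\end{proof}

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item In $L$, the classes $\rho\hat\nu$ and $\rho^2\hat\nu$ are nonzero and lie in the image of $\delta$, while $\rho^3\hat\nu=0$.
\item If $c\ge4$, $c\not\equiv3\bmod4$ and $s\le4$, then $\rho^{c-s}\pi_c$ maps to zero in $\pi_{s|c}L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:resiso}, the image of $\hat\nu$ is $\delta z$ for a generator $z$ of $\pi_{4|2}K$. We have
\[
\rho z=\hat\eta\eta^2\ne0,\qquad\rho^2z=(1-\sigma)\eta^2\ne0,\qquad\rho^3z=2\rho\eta^2=0 .
\]
This proves (1). In (2), the case $c=4$ holds because $\pi_4=0$. For $c\ge5$, the map factors through $\pi_{5|c}L$. This group is zero, since $\pi_{6|c+1}K=0$ and $\psi^3$ fixes no nonzero class in $\pi_{5|c}K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
We first assume $s\ge0$, and divide according to the coweight.

\smallskip\noindent\textbf{Coweight $-1$.}
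The group $\pi_{s|-1}L$ is the cokernel of $\psi^3-1$ on $\pi_{s+1|0}K$. By Proposition \ref{prop:K}, $\Phi$ induces a surjection from it to $2^{\phi(s)+1}\Z_2\cong\Z_2$. The kernel consists of transfers, and is zero unless $s\equiv3\bmod4$. So the kernel is spherical. It contains all spherical classes, because $\pi_{s|-1}S$ is finite.

\smallskip\noindent\textbf{Other coweights $\equiv3\bmod4$.}
The kernel of $e$ is spherical, by Lemma \ref{lem:e}(2) and (F2). This proves (2). The cokernel is $e(\pi_{s|c}L)/e(\pi_{s|c}S)$, which is given by Lemma \ref{lem:e}(1) and Proposition \ref{prop:main}.

\smallskip\noindent\textbf{Coweights $\equiv2\bmod4$.}
Here $D_{s|c}=0$, so every class is spherical.

\smallskip\noindent\textbf{Coweights $\equiv0,1\bmod4$.}
By Lemma \ref{lem:high}, we may assume $s\le2$. For $s=0,1,2$, the groups $D_{s|c}$ are $\F_2^2,\F_2,0$ if $c\equiv0$, and $\F_2,\F_2^2,\F_2$ if $c\equiv1\bmod4$.

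The cofiber of the unit of $ko$ is $3$-connected, so $\pi_{s|c}S_h\cong\pi_{s|c}(ko_{C_2})_h$. By Proposition \ref{prop:ko}(1), this group injects into $\pi_{s|c}K$. It therefore injects into $\pi_{s|c}L$, and its image meets $D_{s|c}$ trivially.

If $c\ne0,1$, this image contains all spherical classes, by \eqref{eq:split} and Lemma \ref{lem:geom}(2). So the cokernel is $D_{s|c}$.

If $c=0$, then $\Phi(\pi_{s|0}S)\subseteq2^s\Z_2$ by Proposition \ref{prop:K}(3). So $\pi_{s|0}S$ is generated by $\hat\eta^s$ and the image of $\pi_{s|0}S_h$. It injects into $\pi_{s|0}K$, since $\Phi$ detects the multiples of $\hat\eta^s$. Again the cokernel is $D_{s|c}$.

If $c=1$, then $\pi_{s|1}S$ is generated by $\rho^{3-s}\hat\nu$ and the image of $\pi_{s|1}S_h$, because $\Phi\hat\nu=\eta$. By Lemma \ref{lem:geom}(1), the spherical part of $D_{s|1}$ is $0,\F_2,\F_2$ for $s=0,1,2$. This gives the last row of the table in Theorem \ref{thm:B}.

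\smallskip\noindent\textbf{Negative stems.}
Let $s<0$. The group $\pi_{s|c}S$ is zero for $c<0$. For $c\ge0$ it equals $\rho^{c-s}\pi_c$, and $\Phi$ maps it isomorphically to $\pi_c$.

For $c=0$, the generator $\rho^{-s}$ is detected rationally by $K$. For $c=1$ and $c=2$, the generators are $\rho^{3-s}\hat\nu$ and $\rho^{6-s}\hat\nu^2$. They vanish in $L$ by Lemma \ref{lem:geom}(1). For $c\ge4$ with $c\not\equiv3\bmod4$, we use Lemma \ref{lem:geom}(2).

Finally, let $c\equiv3\bmod4$ be positive. Every class has the form $\rho^{-s}x$ with $x\in\pi_{0|c}S$. By Proposition \ref{prop:main} and Lemma \ref{lem:e}(2),(3), the image of $x$ in $L$ is a multiple of $\tr1$. It is therefore killed by $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $c$ is even, then $w$ is odd. The Weyl group then acts on the underlying group by $-1$, so every restriction is killed by $2$ and cannot be a generator.

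Suppose that $c=-1$, or that $c\equiv1\bmod4$ and $s\equiv7\bmod8$. We have seen that the spherical classes in $\pi_{s|c}L$ are then transfers. Their restrictions are divisible by $2$.

If $c\equiv1\bmod4$ and $s\equiv3\bmod8$, the claim follows from \eqref{eq:resiso} and Lemma \ref{lem:high}. If $c\equiv3\bmod4$ and $c\ne-1$, it follows from Lemma \ref{lem:e}(4) and Proposition \ref{prop:main}.
\end{proof}

\end{document}
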